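\documentclass{amsart}
\usepackage{amssymb}
\title[Slow Powers Averaging]{Arbitrarily Slow Powers Averaging in Simple Reduced Group $C^{\ast}$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bW}{\overline{W}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete group with simple reduced $C^{\ast}$-algebra. By a theorem of Haagerup and Kennedy, every element of this algebra can be averaged to its trace by conjugating with group elements. For free groups and Coxeter groups the classical proofs give errors of order $n^{-1/2}$ with $n$ conjugates. We show that in general there is no rate at all.

For every sequence $\omega(n)\to 0$ we construct a finitely generated, residually finite, $C^{\ast}$-simple group with property (T), and non-trivial elements $g,h$ in it, such that for all large $n$:
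\[
\Big\|\frac1n\sum_{i=1}^n\lambda(s_i)\big(\lambda(g)+\lambda(h)\big)\lambda(s_i)^{\ast}\Big\|\ \geq\ \omega(n),\qquad \forall s_1,\ldots,s_n\in\Gamma .
\]
\end{abstract}
\maketitle

\section{Introduction}

A discrete group $\Gamma$ is represented on $l^2(\Gamma)$ by the left translations $\lambda(g)$. These unitaries generate the reduced $C^{\ast}$-algebra $C^{\ast}_r(\Gamma)$, which carries the trace $\tau(a)=\langle a\delta_e,\delta_e\rangle$. The group is called $C^{\ast}$-simple if this algebra is simple. For $a\in C^{\ast}_r(\Gamma)$ and $n\in\NN$ we put
\[
P(a,n)=\inf\Big\{\Big\|\sum_{i=1}^n t_i\,\lambda(s_i)\,a\,\lambda(s_i)^{\ast}-\tau(a)1\Big\|:\ s_i\in\Gamma,\ t_i\geq0,\ \sum_{i=1}^n t_i=1\Big\},
\]
and we write $P(g,n)$ for $P(\lambda(g),n)$. Applying such an average to $\delta_e$ shows that $P(g,n)\geq n^{-1/2}$ whenever $g\neq e$.

Powers \cite{Powers} proved that non-abelian free groups are $C^{\ast}$-simple by showing that $P(a,n)$ tends to zero. For finitely supported $a$ his estimate has the optimal order $n^{-1/2}$. Estimates of this order drive many later proofs (see \cite{BCH}, \cite{BN} and the survey \cite{Harpe}). For instance, Fendler \cite{Fendler} treats indecomposable Coxeter groups with indefinite, non-degenerate bilinear form. For every $g\neq e$ in a torsion free subgroup of finite index he finds $v$ and $C$ such that
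\begin{equation}\label{eq:fendler}
\Big\|\sum_j c_j\lambda(v^{-j}gv^{j})\Big\|\leq C\Big(\sum_j|c_j|^2\Big)^{1/2},
\end{equation}
and so $P(g,n)\leq Cn^{-1/2}$.

After the work of Kalantar and Kennedy \cite{KK} and of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}, it turned out that Powers' method always applies. Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy} proved that $\Gamma$ is $C^{\ast}$-simple if and only if $P(a,n)\to0$ for all $a$. Their proofs use the Furstenberg boundary and the Hahn--Banach theorem, and they give no estimate. Meanwhile estimates have become important again. Strong forms of freeness and of ping-pong yield strict comparison for the reduced $C^{\ast}$-algebras of many groups (\cite{AGKP}, \cite{Ozawa}, \cite{Vig}), and Problem XCI of \cite{STW} asks about all $C^{\ast}$-simple groups. One would therefore like to know whether some weakened form of (\ref{eq:fendler}) follows from simplicity alone.

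We shall show that none does. Let $\omega:\NN\to(0,\infty)$ be any function tending to zero. We construct a finitely generated, residually finite, $C^{\ast}$-simple torsion group with Kazhdan's property (T) in which \emph{every} element $g\neq e$ satisfies
\[
P(g,n)\geq\omega(n)\qquad\text{for infinitely many } n
\]
(Theorem \ref{thm:main}). In a product of two such groups we find non-trivial $g,h$ with
\[
P(\lambda(g)+\lambda(h),n)\geq\omega(n)\qquad\text{for all large } n
\]
(Corollary \ref{cor:all}). It also follows that each of the Coxeter groups of \cite{Fendler} has $C^{\ast}$-simple quotients with arbitrarily slow averaging (Corollary \ref{cor:cox}).

The obvious place to look for examples is among Golod's groups \cite{Golod}, which are infinite and finitely generated although any $r$ of their elements generate a finite subgroup. There $P(g,n)=1$ for $n\leq r$. But $r$ is smaller than the number of generators, so this says nothing about the behaviour of a fixed element as $n\to\infty$. We shall instead produce, for a fixed $g$, infinitely many subgroups $K$ of finite index such that any $r$ of the $K$-conjugates of $g$ generate a finite group. The number $r$ may be chosen \emph{after} the index of $K$ is known.

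Our tool is the theory of weighted deficiency of Ershov and Jaikin-Zapirain (\cite{EJ1}, \cite{EJ2}). They showed that a finitely generated subgroup of infinite weighted index can be made finite in a quotient which is again virtually of Golod--Shafarevich type, and they used this to construct residually finite analogues of Tarski monsters. Sections 2 to 4 are an account of the parts of their theory which we need, with proofs. The new step is in Section 5. There we find $K$ such that the largest quotient of $K$ on which $g$ acts trivially is still of Golod--Shafarevich type, and we then treat all $r$-tuples of conjugates at once.

Two questions remain open. We do not know whether a single group element can satisfy $P(g,n)\geq\omega(n)$ for all large $n$. Moreover, our bounds concern conjugation by group elements, not by arbitrary unitaries, so they do not decide Problem XCI.

\section{Weights}

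In this section we introduce weighted presentations. Fix a prime $p$. In pro-$p$ groups, homomorphisms are continuous and generation is understood topologically. We write
\[
a^b=b^{-1}ab,\quad [a,b]=a^{-1}a^b,\quad [a,{}_0b]=a,\quad [a,{}_{k+1}b]=[[a,{}_kb],b].
\]
A subset generates a pro-$p$ group $K$ if it generates $K$ modulo the Frattini subgroup $\Phi(K)$. An open subgroup $U$ of a finitely generated pro-$p$ group is finitely generated, so $\Phi(U)$ is open. Hence:
\begin{itemize}
\item[(F)] Every generating set of such a $U$ contains a finite generating set.
\end{itemize}

A \emph{valuation} on a pro-$p$ group $K$ is a continuous function $W:K\to[0,1)$, vanishing exactly at $e$, such that
\[
W(ab)\leq\max\{W(a),W(b)\},\quad W([a,b])\leq W(a)W(b),\quad W(a^p)\leq W(a)^p.
\]
It is invariant under inversion and under conjugation in $K$. The sets $K_{<\alpha}=\{a:W(a)<\alpha\}$, $\alpha>0$, are open normal subgroups, and $W$ takes only finitely many values $\geq\alpha$. A quotient of $K$ inherits a valuation, given by the minimum of $W$ on each fibre. For a countable family $Y$ in $K$ we put $W(Y)=\sum_{y\in Y}W(y)$.

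Let $F$ be the free pro-$p$ group on a finite set $X$. The Magnus map $x\mapsto1+u_x$ embeds it in the algebra $A_X$ of power series over $\FF_p$ in non-commuting variables $u_x$. Choose numbers $W(x)\in(0,1)$. The weight of a monomial is the product of the numbers belonging to its letters, and $w(a)$ denotes the largest weight of a monomial occurring in $a\in A_X$. Then $W(f)=w(f-1)$ is a valuation on $F$, called a \emph{weight function} with respect to $X$.

Let $\epsilon_x(f)$ be the coefficient of $u_x$ in $f$. The homomorphisms $\epsilon_x$ identify $F/\Phi(F)$ with $\FF_p^X$. We put $\ell(f)=\max\{W(x):\epsilon_x(f)\neq0\}$, with $\max\emptyset=0$, so that $\ell(f)\leq W(f)$. For $c\geq1$, the weight function with values $W(x)/c$ on $X$ is denoted $W_c$.

\begin{lem}\label{lem:basic}
Let $W$ be a weight function with respect to $X$.
\begin{enumerate}
\item[(a)] If $Y$ generates $F$, then $W(Y)\geq W(X)$.
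\item[(b)] If an endomorphism $\phi$ of $F$ satisfies $W(\phi(x))\leq W(x)$ for all $x\in X$, then $W(\phi(f))\leq W(f)$ for all $f\in F$.
\item[(c)] $W_c(f)\leq\max\{\ell(f)/c,\ W(f)/c^2\}\leq W(f)/c$ for all $f\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The matrix $(\epsilon_x(y))$ has a non-zero minor of size $\#X$. A non-zero term in its expansion gives an injection $x\mapsto y_x$ with $\epsilon_x(y_x)\neq0$, and then $W(y_x)\geq W(x)$.

(b) The substitution $u_x\mapsto\phi(x)-1$ extends $\phi$ to $A_X$, and it does not increase the weight of any monomial.

(c) The weight of a monomial of degree $k$ is divided by $c^k$.
\end{proof}

A \emph{weighted presentation} $(X,W,R)$ of $K$ consists of an epimorphism $\pi:F\to K$, a weight function $W$ with respect to the finite basis $X$, and a countable family $R$ with $W(R)<\infty$ which generates $\ker\pi$ as a normal subgroup. The valuation which $K$ inherits is denoted $\bW$. We call
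\[
\delta=W(X)-W(R)
\]
the \emph{excess} of the presentation. If $W$ is constant on $X$, then $\delta>1$ is the usual Golod--Shafarevich condition.

\begin{lem}\label{lem:gen}
Every countable family $Y$ generating $K$ satisfies $\bW(Y)\geq\delta$.
\end{lem}
\begin{proof}
Lift $Y$ to $F$ without changing weights. Together with $R$ the lifts generate $F$ modulo $\Phi(F)$. Now apply Lemma \ref{lem:basic}(a).
\end{proof}

\section{Open Subgroups}

We next follow weights down to open subgroups. Put $\theta(t)=1+t+\cdots+t^{p-1}$.

\begin{lem}\label{lem:schreier}
Let $H$ be a pro-$p$ group with a valuation $W$, generated by a finite family $Y$. Let $H'$ be open of index $p$, and let $t$ be the least weight of a member of $Y$ outside $H'$. Then $H'$ is generated by a finite family $Y'$ with
\[
W(Y')-1\leq\theta(t)\,(W(Y)-1).
\]
In particular $W(Y')\leq\theta(t)W(Y)$.
\end{lem}
\begin{proof}
Let $y\in Y\setminus H'$ have weight $t$. Multiplying the other members of $Y\setminus H'$ by powers of $y$ does not increase their weights. So we may assume that all members $z$ of $Y$ other than $y$ lie in $H'$.

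Then $H'$ is generated by $y^p$ and the conjugates $z^{y^k}$, $0\leq k<p$. Since $[z,{}_ky]^y=[z,{}_ky][z,{}_{k+1}y]$, it is also generated by
\begin{equation}\label{eq:newgens}
y^p\quad\text{and}\quad[z,{}_ky],\qquad 0\leq k<p.
\end{equation}
The weight of this family is at most $t^p+\theta(t)(W(Y)-t)=1+\theta(t)(W(Y)-1)$.
\end{proof}

\begin{lem}\label{lem:step}
Let $(X,W,R)$ be a weighted presentation of $K$. Let $K'$ be open of index $p$, and let $t$ be the minimum of $\bW$ on $K\setminus K'$. Then $K'$ has a weighted presentation $(X',W,R')$ which induces the restriction of $\bW$ and satisfies
\[
W(X')-1=\theta(t)(W(X)-1),\qquad W(R')\leq\theta(t)W(R).
\]
\end{lem}
\begin{proof}
Let $F'=\pi^{-1}(K')$, and let $y\in X\setminus F'$ have least weight. If $f\notin F'$, then $\epsilon_x(f)\neq0$ for some $x\in X\setminus F'$, so $W(f)\geq W(y)$. Hence $W(y)=t$.

Consider the automorphism of $F$ which multiplies each of the other elements of $X\setminus F'$ by a power of $y$ so as to move it into $F'$. Lemma \ref{lem:basic}(b) applies to it and to its inverse, so it preserves $W$. After this change of basis we may assume that $X\setminus\{y\}\subset F'$.

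Let $X'$ be the family (\ref{eq:newgens}), with $z\in X\setminus\{y\}$. It generates $F'$. From
\[
[a,y]-1=a^{-1}y^{-1}\big((a-1)u_y-u_y(a-1)\big)
\]
we see inductively that the part of largest weight of $[z,{}_ky]-1$ is the $k$-fold ring commutator $[u_z,u_y,\ldots,u_y]$, of weight $W(z)t^k$. Also $y^p-1=u_y^p$. This gives the formula for $W(X')$.

Order the monomials by length and then lexicographically, with $u_y$ as the smallest letter. The polynomials just found have leading monomials $u_zu_y^k$, $0\leq k<p$, and $u_y^p$. A product of such words can be factored in only one way: cut it in front of each letter other than $u_y$, and divide the lengths of the runs of $u_y$ by $p$ with remainder. So distinct products of our polynomials are linearly independent.

It follows that the homomorphism $A_{X'}\to A_X$, $u_{x'}\mapsto x'-1$, preserves $w$, when $u_{x'}$ is given the weight $W(x')$. Thus $X'$ is a basis of $F'$, and the restriction of $W$ is a weight function with respect to it.

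Finally, $\ker\pi$ is normally generated in $F'$ by the elements $[r,{}_ky]$ with $r\in R$ and $0\leq k<p$. We take these for $R'$.
\end{proof}

Let $K$ have a valuation. By a \emph{chain} we mean a finite or infinite sequence $K=K_0>K_1>\cdots$ of open subgroups with trivial intersection, each of index $p$ in its predecessor, such that the valuation has a constant value $t_i$ on $K_i\setminus K_{i+1}$ and $t_0\geq t_1\geq\cdots$. A chain is obtained by refining the series of the subgroups $K_{<\alpha}$, and every chain contains all of these subgroups. Choosing one element in each $K_i\setminus K_{i+1}$, $i\geq m$, we see that
\begin{equation}\label{eq:tail}
K_m\ \text{ is generated by a family of weight }\ \sum_{i\geq m}t_i .
\end{equation}

Put $\Theta_m=\prod_{i<m}\theta(t_i)$. If the valuation comes from a weighted presentation, then Lemma \ref{lem:step} provides presentations $(X_m,W,R_m)$ of the groups $K_m$, with excess $\delta_m$, such that
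\begin{equation}\label{eq:growth}
W(X_m)-1=\Theta_m(W(X)-1),\qquad \delta_m-1\geq\Theta_m(\delta-1).
\end{equation}

\begin{lem}\label{lem:GS}
If $K$ has a weighted presentation with $\delta>1$, then every chain for $\bW$ is infinite, and $\Theta_m\to\infty$.
\end{lem}
\begin{proof}
By (\ref{eq:tail}), (\ref{eq:growth}) and Lemma \ref{lem:gen}, we have $\sum_{i\geq m}t_i\geq\delta_m>1$ for every term $K_m$. So the chain does not end, and $\sum t_i$ diverges.
\end{proof}

\begin{lem}\label{lem:small}
Let $H$ be a pro-$p$ group with a valuation $W$, generated by a finite family $Y$ with $W(Y)<1$. For every $\varepsilon>0$, some open subgroup of $H$ is generated by a countable family of weight less than $\varepsilon$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:schreier} along a chain of $H$. As weights are non-negative, we obtain $-1\leq\Theta_m(W(Y)-1)$ for all $m$. Hence $\Theta_m$ is bounded and $\sum t_i$ converges. The assertion follows from (\ref{eq:tail}).
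\end{proof}

\section{Admissible Groups}

Let $G$ be a finitely generated pro-$p$ group. A weighted presentation of an open normal subgroup $K$ will be called \emph{admissible} if $\delta>1$ and $\bW$ is invariant under conjugation by $G$. We call $G$ admissible if such $K$ and such a presentation exist. By Lemma \ref{lem:GS}, admissible groups are infinite.

Given an admissible presentation and $g\in G$, we choose for each $x\in X$ a preimage $\phi_g(x)$ of $\pi(x)^g$ of least weight. This defines an endomorphism $\phi_g$ of $F$ with
\begin{equation}\label{eq:lift}
\pi(\phi_g(f))=\pi(f)^g\quad(f\in F),\qquad W(\phi_g(x))\leq W(x)\quad(x\in X).
\end{equation}

\begin{lem}\label{lem:ops}
Let $(X,W,R)$ be an admissible presentation of $K\lhd G$.
\begin{enumerate}
\item[(a)] If a term $K_m$ of a chain is of the form $K_{<\alpha}$, then $(X_m,W,R_m)$ is admissible.
\item[(b)] If $1\leq c<\delta$, then $(X,W_c,R)$ is admissible, and $\bW_c\leq\bW/c$.
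\item[(c)] If $Y$ is a countable family in $K$ with $[G:K]\,\bW(Y)<\delta-1$, then the quotient of $G$ by the closed normal subgroup generated by $Y$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The subgroup $K_{<\alpha}$ is normal in $G$, and $\delta_m>1$ by (\ref{eq:growth}).

(b) Lemma \ref{lem:basic}(c) shows that the new excess is at least $\delta/c$ and that $\bW_c\leq\bW/c$. Together with (\ref{eq:lift}) it also gives $W_c(\phi_g(x))\leq W_c(x)$. By Lemma \ref{lem:basic}(b), $\phi_g$ does not increase $W_c$. Hence $\bW_c(k^g)\leq\bW_c(k)$ for all $k\in K$ and $g\in G$, which proves invariance.

(c) Add to $R$ preimages of least weight of the elements $y^s$, where $y\in Y$ and $s$ runs through a transversal of $K$. This presents the image of $K$, with excess $\delta-[G:K]\bW(Y)>1$. The new valuation is the quotient of $\bW$ by a normal subgroup of $G$, so it is invariant.
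\end{proof}

\begin{lem}\label{lem:prepare}
Let $G$ be admissible, and let $\Gamma$ be a dense subgroup which is finitely generated as a discrete group.
\begin{enumerate}
\item[(a)] Any given $g\in G$ has finite order in some admissible quotient of $G$.
\item[(b)] If a subgroup $\Lambda\leq\Gamma$ has open closure, then in some admissible quotient of $G$ the image of $\Lambda$ has finite index in the image of $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $g^{p^k}\to e$, Lemma \ref{lem:ops}(c) applies to $Y=\{g^{p^k}\}$ for large $k$.

(b) The group $\Gamma\cap\overline{\Lambda}$ has finite index in $\Gamma$, so as a discrete group it is generated by finitely many elements $\gamma_i$. Choose $l_i\in\Lambda$ so close to $\gamma_i$ that Lemma \ref{lem:ops}(c) applies to the family $l_i^{-1}\gamma_i$.
\end{proof}

\section{Finite Subgroups Generated by Conjugates}

We come to the main step of the construction. For an open normal subgroup $K$ of $G$ and $g\in G$, let $M_g$ be the closed subgroup generated by all $[k,g]$, $k\in K$. Since $[k,g]^l=[kl,g][l,g]^{-1}$ and $[k,g]^g=[k^g,g]$, it is normal in $K$ and normalised by $g$.

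The obvious presentation of $K/M_g$ has one additional relator for each generator, which may use up the whole excess. When $g$ has finite order, however, the linear parts of these relators span only a part of $F/\Phi(F)$. Their other terms become negligible on passing from $W$ to $W_c$.

\begin{lem}\label{lem:coinv}
Let $G$ be admissible, and let $E\subset G$ be a finite set of elements of finite order. There is an admissible presentation of an open normal subgroup $K$ with the following property. For each $g\in E$, the quotient valuation on $K/M_g$ comes from a weighted presentation of excess greater than $1$.
\end{lem}
\begin{proof}
Let $q$ be a power of $p$ with $g^q=e$ for all $g\in E$. Start from any admissible presentation, and put
\[
C=\frac{W(X)-1}{\delta-1}\geq1,\qquad c=4qC .
\]
By (\ref{eq:growth}), $W(X_m)-1\leq C(\delta_m-1)$ along a chain, and $\delta_m\to\infty$ by Lemma \ref{lem:GS}. We keep $C$ and $c$ fixed and use Lemma \ref{lem:ops}(a). After renaming, we have an admissible presentation $(X,W,R)$ of some $K$ with
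\[
W(X)\leq C\delta,\qquad\delta>2qc .
\]
By Lemma \ref{lem:ops}(b), $(X,W_c,R)$ is admissible. We show that it has the required property.

Fix $g\in E$. Let $S$ consist of $R$ and the elements $x^{-1}\phi_g(x)$, $x\in X$. This is a family of defining relators for $K/M_g$, because the homomorphisms $k\mapsto k$ and $k\mapsto k^g$ agree in a quotient of $K$ as soon as they agree on generators. By (\ref{eq:lift}),
\[
W(S)\leq W(R)+W(X)\leq2C\delta .
\]

We now perform Gaussian elimination on $S$. List $X$ as $x_1,\ldots,x_d$ with non-increasing weights. At step $i$, consider those relators $s$, not selected at an earlier step, for which $\epsilon_{x_i}(s)\neq0$. They are finite in number, as each has weight at least $W(x_i)$. If there are any, select one of least weight and call it $s_i$. Multiply each of the others by a power of $s_i$ so that $\epsilon_{x_i}$ vanishes on it.

These operations do not change the subgroup generated by $S$, and by the choice of $s_i$ they increase no weight. After step $i$, the functionals $\epsilon_{x_1},\ldots,\epsilon_{x_i}$ vanish on all unselected relators. So at the end $\ell(s_i)=W(x_i)$, while $\ell(s)=0$ for every unselected $s$. Let $Z$ be the set of those $x_i$ for which nothing was selected. For the modified family $S$, Lemma \ref{lem:basic}(c) gives
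\begin{equation}\label{eq:elim}
W_c(S)\leq\frac{W(X)-W(Z)}{c}+\frac{2C\delta}{c^2}.
\end{equation}

It remains to bound $W(Z)$ from below. The selected relators and $Z$ together span $F/\Phi(F)$, so $Z$ generates $K/M_g$. Let $V=K/\Phi(K)$, a vector space on which $g$ acts by conjugation, and let $V_Z$ be the span of the image of $Z$. The image of $M_g$ in $V$ is $(g-1)V$, and therefore $V=V_Z+(g-1)V$. Since $(g-1)^q=g^q-1=0$ on $V$, iteration gives
\[
V=V_Z+gV_Z+\cdots+g^{q-1}V_Z .
\]
Thus the elements $\pi(z)^{g^i}$, with $z\in Z$ and $0\leq i<q$, generate $K$. Lemma \ref{lem:gen} and the invariance of $\bW$ show that $qW(Z)\geq\delta$. With (\ref{eq:elim}) we obtain
\[
W_c(X)-W_c(S)\geq\frac{\delta}{qc}-\frac{2C\delta}{c^2}=\frac{\delta}{2qc}>1 .
\]
So $(X,W_c,S)$ is the desired presentation of $K/M_g$.
\end{proof}

In the next proposition it is essential that $K$ does not depend on $r$.

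\begin{prop}\label{prop:finite}
Let $G$ be admissible, $\Gamma\leq G$ a countable subgroup, and $E\subset G$ a non-empty finite set of elements of finite order. There is an open normal subgroup $K$ of $G$ with the following property. For every $r\in\NN$ there is an admissible quotient of $G$ in which
\[
\langle g^{k_1},\ldots,g^{k_r}\rangle
\]
has finite image for all $g\in E$ and all $k_1,\ldots,k_r\in\Gamma\cap K$.
\end{prop}
\begin{proof}
Take $K$ and its presentation from Lemma \ref{lem:coinv}, and denote the valuation by $\bW$ and the excess by $\delta$. Let $g^q=e$ for all $g\in E$. Choose a chain $(K_i)$ of $K$ and put
\[
I_g=\{i:\ M_g\cap K_i\not\subset K_{i+1}\}.
\]
The images of $K_i$ and $K_{i+1}$ in $K/M_g$ differ exactly when $i\notin I_g$. In that case an element of the first image which is not in the second has a preimage in $K_i$ and none in $K_{i+1}$, so its weight is $t_i$. Hence the distinct images form a chain of $K/M_g$. Lemmas \ref{lem:coinv} and \ref{lem:GS} give
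\begin{equation}\label{eq:diverge}
\prod_{i\notin I_g}\theta(t_i)=\infty\qquad(g\in E).
\end{equation}

Now let $r$ be given. By (\ref{eq:diverge}) we can choose $m$ such that $K_m$ is of the form $K_{<\alpha}$ and
\[
(\delta-1)\prod_{i<m,\ i\notin I_g}\theta(t_i)>qr\qquad(g\in E).
\]
Put $c=\delta_m-1$. By (\ref{eq:growth}),
\begin{equation}\label{eq:c}
c>qr\prod_{i<m,\ i\in I_g}\theta(t_i)\geq1\qquad(g\in E).
\end{equation}
By Lemma \ref{lem:ops}(a) and (b), $(X_m,W_c,R_m)$ is an admissible presentation of $K_m$. Let $\delta'>1$ be its excess.

For $g\in E$ and $k_1,\ldots,k_r\in\Gamma\cap K$, let $H$ be the closed subgroup generated by the $qr$ elements
\[
[g,k_j]^{g^i},\qquad 1\leq j\leq r,\quad 0\leq i<q .
\]
It lies in $M_g$ and is normalised by $g$. As $g^{k_j}=g[g,k_j]\in\langle g\rangle H$, it suffices to make all these groups $H$ finite.

The given generators of $H$ have total $\bW$-weight less than $qr$. If $H\cap K_{i+1}\neq H\cap K_i$, then $i\in I_g$, the index is $p$, and all elements in the difference have weight $t_i$. By Lemma \ref{lem:schreier} and (\ref{eq:c}), $H\cap K_m$ is therefore generated by a finite family of $\bW$-weight less than $c$. Its $\bW_c$-weight is less than $1$.

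There are only countably many groups $H$. By Lemma \ref{lem:small} we can choose in each $H\cap K_m$ a generating family of an open subgroup, in such a way that all these families together have $\bW_c$-weight less than $(\delta'-1)/[G:K_m]$. Lemma \ref{lem:ops}(c) gives the required quotient.
\end{proof}

\section{A Criterion for Simplicity}

The simplicity of our examples has to be proved without estimates. We use the Furstenberg boundary $\partial_F\Gamma$. This is a compact space on which $\Gamma$ acts minimally and proximally, and it is a single point only if $\Gamma$ is amenable. By \cite{KK}, $\Gamma$ is $C^{\ast}$-simple if no element $g\neq e$ fixes a non-empty open subset of $\partial_F\Gamma$ pointwise. For related uses of profinite closures of stabilisers, see \cite{FL}.

\begin{prop}\label{prop:simple}
Let $\Gamma$ be a non-amenable dense subgroup of a profinite group $G$. Assume that every non-trivial normal subgroup of $\Gamma$ has open closure, and that every subgroup of $\Gamma$ with open closure has finite index in $\Gamma$. Then $\Gamma$ is $C^{\ast}$-simple.
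\end{prop}
\begin{proof}
Let $N\lhd\Gamma$ have finite index. The translates of a minimal closed $N$-invariant subset form a finite partition of $\partial_F\Gamma$ into closed sets. By proximality there is only one of them. So $N$ acts minimally.

Suppose that $g\neq e$ fixes a non-empty open set $V$ pointwise, and choose $x\in\partial_F\Gamma$. For $s\in\Gamma$ and $N$ as above there is $k\in N$ with $kx\in sV$. Then $k^{-1}sgs^{-1}k$ fixes $x$ and is congruent to $sgs^{-1}$ modulo $N$. As $N$ is arbitrary, the closure of the stabiliser $\Gamma_x$ in $G$ contains all conjugates of $g$.

By the first assumption this closure is open, and by the second $\Gamma_x$ has finite index. So $\partial_F\Gamma$ is finite, hence a point. This contradicts non-amenability.
\end{proof}

\section{The Rate of Averaging}

\begin{thm}\label{thm:main}
Let $\omega:\NN\to(0,\infty)$ tend to zero. There are infinite, finitely generated, residually finite torsion groups $\Gamma_1$ and $\Gamma_2$, both $C^{\ast}$-simple and with property (T), such that for all $g_1\in\Gamma_1\setminus\{e\}$ and $g_2\in\Gamma_2\setminus\{e\}$:
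\begin{enumerate}
\item[(i)] for $\nu=1,2$ we have $P(g_\nu,n)\geq\omega(n)$ for infinitely many $n$;
\item[(ii)] $\max\{P(g_1,n),P(g_2,n)\}\geq\omega(n)$ for all but finitely many $n$.
\end{enumerate}
\end{thm}

The passage from finite subgroups to norms is elementary.

\begin{lem}\label{lem:norm}
Let $N$ be a subgroup of index at most $m$ in a discrete group $\Gamma$, and let $g\neq e$. If any $r$ of the $N$-conjugates of $g$ generate a finite group, then $P(g,n)\geq1/m$ for all $n\leq r$.
\end{lem}
\begin{proof}
Let $b=\sum_{i=1}^nt_i\lambda(s_igs_i^{-1})$ be a convex combination. There is a coset $sN$ with $\sum_{s_i\in sN}t_i\geq1/m$. The elements $s_igs_i^{-1}$ with $s_i\in sN$ generate a finite subgroup $H$. Let $\xi\in l^2(\Gamma)$ be the normalised indicator function of $H$. Then $\langle\lambda(h)\xi,\xi\rangle$ is $1$ for $h\in H$ and $0$ otherwise. Hence $\|b\|\geq\langle b\xi,\xi\rangle\geq1/m$.
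\end{proof}

\begin{proof}[Proof of the theorem]
By a theorem of Ershov \cite{Ershov}, for every sufficiently large prime $p$ there is a finitely generated group $\Gamma_0$ with property (T) whose pro-$p$ completion $G_0$ satisfies the Golod--Shafarevich condition. So $G_0$ is admissible, with $K=G_0$. Enumerate the elements of $\Gamma_0$ as $\gamma_1,\gamma_2,\ldots$ and its finitely generated subgroups as $\Lambda_1,\Lambda_2,\ldots$.

\emph{Two interleaved sequences of quotients.}
Put $G_{-1}=G_0$. For $j\geq1$ we construct epimorphisms of admissible groups
\[
G_{j-2}\longrightarrow G_j'\longrightarrow G_j .
\]
Given $G_{j-2}$, finitely many applications of Lemma \ref{lem:prepare} yield $G_j'$ such that for all $i\leq j$:
\begin{enumerate}
\item[(A)] the image of $\gamma_i$ in $G_j'$ has finite order;
\item[(B)] if the image of $\Lambda_i$ in $G_{j-2}$ has open closure, then its image in $G_j'$ has finite index in that of $\Gamma_0$.
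\end{enumerate}
Apply Proposition \ref{prop:finite} to $G_j'$, the image of $\Gamma_0$, and the images of $\gamma_1,\ldots,\gamma_j$. Let $N_j\lhd\Gamma_0$ be the preimage of the resulting open subgroup, and let $m_j$ be its index. For any choice of $r_j$ the proposition then provides $G_j$ such that:
\begin{enumerate}
\item[(C)] for $i\leq j$, any $r_j$ of the $N_j$-conjugates of $\gamma_i$ generate a group with finite image in $G_j$.
\end{enumerate}

We construct the groups in the order
\[
G_1',\ G_2',\ G_1,\ G_3',\ G_2,\ G_4',\ G_3,\ \ldots
\]
This is possible because $G_{j+1}'$ depends only on $G_{j-1}$. So $m_{j+1}$ is known when $r_j$ has to be chosen. We make the sequence $(r_j)$ strictly increasing and require
\begin{equation}\label{eq:choice}
\omega(n)\leq1/m_{j+1}\qquad\text{for all } n\geq r_j .
\end{equation}

\emph{The limit groups.}
Fix $\nu\in\{1,2\}$, and let $j$ run through the indices congruent to $\nu$ modulo $2$. The kernels $D_j$ of $G_0\to G_j$ increase. Let $D$ be the closure of their union. If $D$ were open, then by (F) it would equal some $D_j$, whereas $G_j$ is infinite. So $G_0/D$ is infinite. Let $\Delta$ be the image of $\Gamma_0$ in it.

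By (F) and Zorn's lemma there is a normal subgroup $L$ of $\Delta$ which is maximal among those whose closure is not open. Maximality gives $L=\Delta\cap\overline L$. We define
\[
\Gamma_\nu=\Delta/L,
\]
a dense subgroup of the infinite pro-$p$ group $(G_0/D)/\overline L$. It is infinite and residually finite. As a quotient of $\Gamma_0$ it is finitely generated and has property (T), so it is not amenable. By (A) it is a torsion group.

\emph{Simplicity.}
We check the hypotheses of Proposition \ref{prop:simple}. By the maximality of $L$, non-trivial normal subgroups of $\Gamma_\nu$ have open closure.

Let $H\leq\Gamma_\nu$ have open closure. Its preimage in $\Delta$ contains $L$, and so has open closure in $G_0/D$. By (F) this preimage contains the image of some $\Lambda_i$ with the same closure. Writing $\overline{\Lambda}_i$ for the closure of the image of $\Lambda_i$ in $G_0$, we find that $\overline{\Lambda}_iD$ is open. By (F) again, it equals $\overline{\Lambda}_iD_j$ for all large $j$. Now (B) shows that the image of $\Lambda_i$ in $\Gamma_\nu$ has finite index, and hence so has $H$. Thus $\Gamma_\nu$ is $C^{\ast}$-simple.

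\emph{The estimates.}
Let $g_\nu\neq e$ be the image of $\gamma_i$ in $\Gamma_\nu$, and let $j\geq\max\{i,2\}$ be congruent to $\nu$ modulo $2$. The map $\Gamma_0\to\Gamma_\nu$ factors through the image of $\Gamma_0$ in $G_j$, so (C) holds in $\Gamma_\nu$. Lemma \ref{lem:norm} and (\ref{eq:choice}) give
\[
P(g_\nu,n)\geq1/m_j\geq\omega(n)\qquad\text{for } r_{j-1}\leq n\leq r_j .
\]
This proves (i). Taken for both parities, these intervals cover all large integers, which proves (ii).
\end{proof}

In the corollaries we use two standard facts. If $0\leq f\leq f'$ are finitely supported functions on a group, then $\|\lambda(f)\|\leq\|\lambda(f')\|$. Also, $\|\lambda(f)\|$ may be computed in any subgroup containing the support of $f$.

\begin{cor}\label{cor:all}
For every $\omega$ tending to zero there are a finitely generated, residually finite, $C^{\ast}$-simple group $\Gamma$ with property (T) and elements $g,h\neq e$ such that
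\[
P(\lambda(g)+\lambda(h),n)\geq\omega(n)\qquad\text{for all large } n.
\]
\end{cor}
\begin{proof}
Take $\Gamma=\Gamma_1\times\Gamma_2$, $g=(g_1,e)$ and $h=(e,g_2)$. A spatial tensor product of simple $C^{\ast}$-algebras is simple \cite{Takesaki}, so $\Gamma$ is $C^{\ast}$-simple. By the two facts above, $P(\lambda(g)+\lambda(h),n)$ is at least $\max\{P(g_1,n),P(g_2,n)\}$.
\end{proof}

\begin{cor}\label{cor:cox}
Let $B$ be a finitely generated Coxeter group which is not virtually abelian, and let $\omega$ tend to zero. Then $B$ has a $C^{\ast}$-simple quotient containing an element $g\neq e$ with $P(g,n)\geq\omega(n)$ for infinitely many $n$.
\end{cor}
\begin{proof}
Let $\Gamma_1$ be given by the theorem for $\sqrt\omega$. By \cite{MV}, a subgroup of finite index in $B$ maps onto a non-abelian free group. Hence some normal subgroup $B_0$ of finite index maps onto a free group of large rank, and so onto $\Gamma_1$. Let $\Delta$ be the quotient of $B_0$ by the intersection of the finitely many $B$-conjugates of the kernel. It embeds in a finite power of $\Gamma_1$ and maps onto each factor. After discarding superfluous factors, $\Delta$ contains an element $g=(g_1,e,\ldots,e)$ with $g_1\neq e$.

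By Theorem 1.4 of \cite{BKKO}, a group with a normal subgroup $N$ is $C^{\ast}$-simple if and only if $N$ and its centraliser are, and $C^{\ast}$-simplicity is closed under extensions. Since $\Delta$ is an iterated extension of normal subgroups of $\Gamma_1$, it is $C^{\ast}$-simple, and in particular has trivial centre. The image $Q$ of $B$ in ${\rm Aut}(\Delta)$ contains $\Delta$ as a normal subgroup of finite index $m$ with trivial centraliser. So $Q$ is $C^{\ast}$-simple.

In a convex combination of $Q$-conjugates of $g$, the conjugating elements from some coset $s\Delta$ carry mass at least $1/m$. Therefore $P(g,n)\geq P(g_1,n)/m$. For infinitely many $n$ this is at least $\sqrt{\omega(n)}/m$, which exceeds $\omega(n)$ when $n$ is large.
\end{proof}

\begin{rem}
Hartman and Kalantar {\rm\cite{HK}} realise Powers averaging by the convolution powers of a probability measure $\mu$. If $\mu$ has $d$ atoms, then $\mu^{\ast k}$ has at most $d^k$. Given a decreasing null sequence $\omega_0$, apply Corollary \ref{cor:all} with $\omega(n)=\omega_0(1+\lfloor\sqrt{\log n}\rfloor)$. In the resulting group, for every finitely supported $\mu$ and all large $k$, the $\mu^{\ast k}$-average of the conjugates of $\lambda(g)+\lambda(h)$ has norm at least $\omega_0(k)$.
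\end{rem}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^{\ast}$-algebras}, Invent. Math. \textbf{242} (2025).

\bibitem{BCH} M. Bekka, M. Cowling and P. de la Harpe, \emph{Some groups whose reduced $C^{\ast}$-algebra is simple}, Publ. Math. IH\'ES \textbf{80} (1994), 117--134.

\bibitem{BN} F. Boca and V. Nitica, \emph{Combinatorial properties of groups and simple $C^{\ast}$-algebras with a unique trace}, J. Operator Theory \textbf{20} (1988), 183--196.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^{\ast}$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.

\bibitem{Ershov} M. Ershov, \emph{Golod--Shafarevich groups with property (T) and Kac--Moody groups}, Duke Math. J. \textbf{145} (2008), 309--339.

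\bibitem{EJ1} M. Ershov, \emph{Kazhdan quotients of Golod--Shafarevich groups}, with appendices by A. Jaikin-Zapirain, Proc. London Math. Soc. \textbf{102} (2011), 599--636.

\bibitem{EJ2} M. Ershov and A. Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math. \textbf{677} (2013), 71--134.

\bibitem{Fendler} G. Fendler, \emph{Simplicity of the reduced $C^{\ast}$-algebras of certain Coxeter groups}, Illinois J. Math. \textbf{47} (2003), 883--897.

\bibitem{FL} D. Francoeur and A. Le Boudec, \emph{On closure operations in the space of subgroups and applications}, preprint, 2024.

\bibitem{Golod} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 273--276.

\bibitem{Haagerup} U. Haagerup, \emph{A new look at $C^{\ast}$-simplicity and the unique trace property of a group}, Operator Algebras and Applications, Abel Symp. \textbf{12}, Springer, 2016.

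\bibitem{Harpe} P. de la Harpe, \emph{On simplicity of reduced $C^{\ast}$-algebras of groups}, Bull. London Math. Soc. \textbf{39} (2007), 1--26.

\bibitem{HK} Y. Hartman and M. Kalantar, \emph{Stationary $C^{\ast}$-dynamical systems}, J. Eur. Math. Soc. \textbf{25} (2023), 1783--1822.

\bibitem{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $C^{\ast}$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{Kennedy} M. Kennedy, \emph{An intrinsic characterization of $C^{\ast}$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1105--1119.

\bibitem{MV} G. A. Margulis and \`E. B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem{Ozawa} N. Ozawa, \emph{Proximality and selflessness for group $C^{\ast}$-algebras}, arXiv:2508.07938.

\bibitem{Powers} R. T. Powers, \emph{Simplicity of the $C^{\ast}$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

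\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, \emph{Nuclear $C^{\ast}$-algebras: 99 problems}, preprint, 2025.

\bibitem{Takesaki} M. Takesaki, \emph{On the cross-norm of the direct product of $C^{\ast}$-algebras}, T\^ohoku Math. J. \textbf{16} (1964), 111--122.

\bibitem{Vig} I. Vigdorovich, \emph{Selfless reduced $C^{\ast}$-algebras of linear groups}, arXiv:2602.10616.

\end{thebibliography}
\end{document}
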